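\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Int}{Int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Fixing smaller holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C_d$ be the least integer such that every finite set in general position in $\RR^d$ has arbitrarily large supersets in general position with no empty convex polytope, or hole, on $C_d$ vertices. Conlon and Lim proved that $C_2\le 9$ and $C_d\le d^{O(d^3)}$. We show that $C_2=7$, as they suspected, and that $C_d$ grows exponentially, with $2^d<C_d=O(3.46^d)$. The upper bound is new even when the initial set is empty, where it improves the bound $4^{d+o(d)}$ of Bukh, Chao and Holzman.
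\end{abstract}

\section{Introduction}

A subset of $\RR^d$ is in \emph{general position} if any $d+1$ or fewer of its points are affinely independent. An \emph{$\ell$-hole} in a finite set $T\subset\RR^d$ consists of $\ell$ points of $T$ which are the vertices of a convex polytope with no point of $T$ in its interior. Erd\H{o}s~\cite{E78} asked which holes must appear in every sufficiently large planar set in general position. Harborth~\cite{H78} found $5$-holes, Gerken~\cite{G08} and Nicol\'as~\cite{N07} found $6$-holes and Horton~\cite{H83} showed that $7$-holes can be avoided.

Write $h(d)$ for the largest $\ell$ such that every sufficiently large set in general position in $\RR^d$ has an $\ell$-hole, so that $h(2)=6$. Valtr~\cite{V92} proved that $2d+1\le h(d)\le d^{d+o(d)}$. The best upper bound we know of is $h(d)=O(4^dd\log d)$, due to Bukh, Chao and Holzman~\cite{BCH} and resting on a construction of Bukh and Chao~\cite{BC}.

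Conlon and Lim~\cite{CL} showed that large holes can be avoided even when finitely many of the points are prescribed. Let $C_d$ be the least $\ell>d$ such that every finite $S\subset\RR^d$ in general position has arbitrarily large finite supersets which are in general position and have no $\ell$-hole. Clearly, $C_d>h(d)$. Their theorem says that $C_d\le d^{O(d^3)}$ and $C_2\le 9$, and they left open whether $C_2=7$. We answer this question.

\begin{thm}\label{thm:plane}
Every finite $S\subset\RR^2$ in general position has arbitrarily large finite supersets in general position with no $7$-hole. Hence, $C_2=7$.
\end{thm}

In higher dimensions, we determine $C_d$ up to the base of the exponential.

\begin{thm}\label{thm:main}
For $d\ge2$, we have $2^d<C_d=O(3.46^d)$. In particular, $h(d)=O(3.46^d)$.
\end{thm}

As in~\cite{BCH,CL}, we call a set $T$, not necessarily in general position, \emph{$\ell$-hole-free} if $\Int\conv U$ meets $T$ for every $\ell$-element set $U\subseteq T$. Since the relation $y\in\Int\conv\{x_1,\dots,x_\ell\}$ is open, this property survives small perturbations. By compactness, so does any statement of the form ``$\Int\conv(F\cup\{z\})$ meets $G$ for every $z\in Z$'', where $F$ and $G$ are the finite sets being perturbed and $Z$ is a fixed compact set. We refer to these facts as \emph{stability}.

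Say that $P\subset\RR^d$ is \emph{$\delta$-dense} if every point of $[0,1]^d$ is at distance less than $\delta$ from some point of $P$. Both halves of Theorem~\ref{thm:main} come from statements about dense sets.

\begin{thm}\label{thm:dense}
For every $d\ge 2$, there is an integer $N=O(3.46^d)$ such that, for every $\delta>0$, there is a finite $\delta$-dense subset of $[0,1]^d$ which is $N$-hole-free.
\end{thm}

\begin{thm}\label{thm:lower}
If $\delta\le 1/(d2^{d+1})$, then every finite $\delta$-dense set in $\RR^d$ has a $2^d$-hole.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Theorems~\ref{thm:dense} and~\ref{thm:lower}]
For the upper bound, we argue as in~\cite{CL}. Scale $S$ into $[0,1]^d$ and let $P$ be given by Theorem~\ref{thm:dense}, with $\delta$ smaller than the inradius of every simplex spanned by $S$. Then $P$ meets the interior of each of these simplices. By stability, we may perturb $P$ so that $S\cup P$ is in general position. Any $N+d$ points of $S\cup P$ include $d+1$ points of $S$ or $N$ points of $P$, so $S\cup P$ is $(N+d)$-hole-free. Its size tends to infinity as $\delta\to0$.

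For the lower bound, let $S$ be a finite $\delta$-dense set in general position, with $\delta$ as in Theorem~\ref{thm:lower}. Every finite superset of $S$ is $\delta$-dense, so it has a $2^d$-hole and therefore holes of all smaller sizes.
\end{proof}

Conlon and Lim obtain their dense sets by perturbing a lattice, as Valtr~\cite{V92-2} did in the plane. We instead stack thin horizontal layers, each far denser than all those below it. A hole then has at most $d$ vertices outside the top two layers that it reaches, which allows an induction on the dimension. The layers are built from binary labels in the manner of~\cite{BCH}, and the base drops below $4$ because we choose adaptively how to use each label. We start in the plane, where the freedom to place the layers at any heights lets us pass one through each point of $S$.

\section{The planar case}

We begin with two lemmas that will be needed in all dimensions. Fix $k\ge2$ and numbers $c$ and $\gamma>0$ with $[c-\gamma,c+\gamma]\subset[0,1]$. The \emph{height} of a point of $\RR^k$ is its last coordinate. A point of $[0,1]^k$ is \emph{far below} if its height is at most $c-\gamma$, \emph{far above} if its height is at least $c+\gamma$ and \emph{far} if it is one or the other.

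\begin{lem}\label{lem:cross}
Let $F$ be a finite set of points in general position which are all far below. Then there is $r>0$ such that, for any $(k+1)$-element set $\Delta\subseteq F$ and any $z$ which is far above, $\conv(\Delta\cup\{z\})$ contains an open ball of radius $r$ whose centre has height $c$.
\end{lem}

\begin{proof}
Choose $r_0>0$ such that each $\conv\Delta$ contains a ball of radius $r_0$. If $o$ is the centre of this ball and $0<t<1$, then $\conv(\Delta\cup\{z\})$ contains the ball of radius $tr_0$ about $to+(1-t)z$. This point has height $c$ when $t=(z_k-c)/(z_k-o_k)\ge\gamma$, so we may take $r=\gamma r_0$.
\end{proof}

Let $\Omega$ be the set of infinite binary sequences. A \emph{word} is a finite, possibly empty, binary sequence and the \emph{cylinder} $[w]\subseteq\Omega$ is the set of sequences beginning with the word $w$. For a digit $b$, write $\bar b=1-b$.

Suppose that $P\subset[0,1]^{k-1}$ is finite and that $\lambda:P\to\Omega$ is an injective labelling. For $U\subseteq P$, let $U_w=\{x\in U\mid\lambda(x)\in[w]\}$. If $|U|\ge2$, the \emph{stem} of $U$ is the longest word $w$ with $U_w=U$. For this word, both $U_{w0}$ and $U_{w1}$ are non-empty.

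\begin{defn}
Given a small $\tau>0$, the \emph{lift} of $x\in P$ is the point
\[\hat x=\Big(x,\ c+\sum_{j\ge1}\lambda(x)_j\tau^j\Big)\in[0,1]^k,\]
and $\hat U=\{\hat x\mid x\in U\}$. A point $z$ is \emph{remote from the word $w$ on side $b$} if either
\begin{enumerate}
\item $b=0$ and $z$ is far below, or $b=1$ and $z$ is far above; or
\item $z\in\widehat{P_{vb}}$ for some word $v$ such that $w$ begins with $v\bar b$.
\end{enumerate}
\end{defn}

A point which is remote from $w$ is also remote from every extension of $w$, on the same side. The next lemma is the geometric fact behind all Horton-type constructions. Versions of it appear in both~\cite{BCH} and~\cite{CL}.

\begin{lem}\label{lem:lift}
The following holds for all sufficiently small $\tau$. If $z$ is remote from $w$ on side $b$, $U\subseteq P_w$, $u\in P_{w\bar b}$ and $y\in P_{wb}\cap\Int\conv U$, then $\hat y\in\Int\conv(\hat U\cup\{\hat u,z\})$.
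\end{lem}

\begin{proof}
As $P$ is finite, there is $\eta\in(0,1)$ such that $y\in\eta p+(1-\eta)\conv U$ whenever $U\subseteq P$, $y\in P\cap\Int\conv U$ and $p\in[0,1]^{k-1}$. Let $\tau<\eta\gamma/2$.

Let $(z',a)$ be either $(z,b)$ or $(\hat u,\bar b)$. By the choice of $\eta$, some point $y'\in\eta z'+(1-\eta)\conv\hat U$ lies on the vertical line through $\hat y$. Let $H$ measure height relative to $\hat y$, upwards if $a=1$ and downwards if $a=0$. If $z'$ is far, then $H(z')\ge\gamma-2\tau$ and $H\ge-2\tau$ on $\hat U$, so $H(y')\ge\eta\gamma-2\tau>0$. Otherwise, there is a word $v$, of length $l-1$ say, with $z'\in\widehat{P_{va}}$, $y\in P_{v\bar a}$ and $U\subseteq P_v$. Then $H(z')\ge\tau^l-2\tau^{l+1}$ and $H\ge-2\tau^{l+1}$ on $\hat U$, so $H(y')\ge\eta\tau^l-2\tau^{l+1}>0$.

Thus, $\conv(\hat U\cup\{\hat u,z\})$ contains points directly above and directly below $\hat y$. A supporting hyperplane through $\hat y$ would have to be vertical, which is impossible since $y\in\Int\conv U$.
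\end{proof}

For the rest of this section, $k=2$. We first recover the properties of Horton's sets~\cite{H83,V92-2} that we need.

\begin{lem}\label{lem:horton}
Any finite set $Y\subset[0,1]$ with a distinguished element $s$ has a labelling such that $\hat s=(s,c)$ and, for all sufficiently small $\tau$,
\begin{enumerate}
\item $\Int\conv(\hat U\cup\{z\})$ meets $\hat Y$ whenever $U\subseteq Y$ has four elements and $z$ is far,
\item $\hat Y$ is $7$-hole-free.
\end{enumerate}
\end{lem}

\begin{proof}
Index $Y$ in increasing order by consecutive integers, giving $s$ the index $0$. Label each point with the $2$-adic digits of its index, least significant first. Then $\hat s=(s,c)$ and, for each word $w$, the points of $Y_{w0}$ and $Y_{w1}$ alternate along the line.

Let $|U|=4$ and let $z$ be remote from the stem $w$ of $U$ on side $b$. If $|U_{w\bar b}|\ge2$, let $y$ be a point of $Y_{wb}$ between two points of $U_{w\bar b}$. Otherwise, $|U_{wb}|=3$ and we let $y$ be the middle point of $U_{wb}$. In both cases, Lemma~\ref{lem:lift}, with any $u\in U_{w\bar b}$, gives $\hat y\in\Int\conv(\hat U\cup\{z\})$. This proves the first part.

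If $U$ has seven points and stem $v$, then $U_{v\bar b}$ contains four points for some $b$. The lift of any point of $U_{vb}$ is remote from the stem of these four points, so the same argument proves the second part.
\end{proof}

The key lemma says how to choose the abscissae in a new layer. Density alone deals with two of its three cases. For the third, we leave small gaps in carefully chosen places.

\begin{lem}\label{lem:row}
Let $F$ be a finite set of points which are far below and have distinct heights. Let $s\in[0,1]$ be such that $F\cup\{(s,c)\}$ is in general position. Then there are arbitrarily large finite sets $Y\subset[0,1]$ containing $s$ such that $Q=Y\times\{c\}$ has the following property. If $z$ is far above and $A\subseteq F\cup Q$ satisfies
\[(|A\cap F|,|A\cap Q|)\in\{(3,0),(2,2),(1,3)\},\]
then $\Int\conv(A\cup\{z\})$ meets $F\cup Q$.
\end{lem}

\begin{proof}
For $p,q\in F$ with $p_2<q_2$, let $(e_{pq},c)$ be the point of the line $pq$ at height $c$. Let $E$ be the set of the numbers $e_{pq}$ and note that $s\notin E$. Let $g>0$ be a lower bound for the distance between distinct points of $E\cup\{s\}$. By compactness, there is $\kappa>1$ such that
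\begin{equation}\label{eq:kappa}
\frac{t-q_2}{c-q_2}\ge\kappa\,\frac{t-p_2}{c-p_2}
\end{equation}
for all such $p,q$ and all $t\in[c+\gamma,1]$.

Take $r$ from Lemma~\ref{lem:cross}. Choose $\varepsilon>0$ with $\varepsilon<g/10$, $5\varepsilon<2r$ and $1+8\varepsilon/g<\kappa$, and then $\sigma\in(0,\varepsilon)$ with $1+\sigma/\varepsilon<\kappa$. Let $Y$ consist of those points of $(s+\sigma\ZZ)\cap[0,1]$ at distance at least $\varepsilon$ from $E$. Then $s\in Y$ and every subinterval of $[0,1]$ of length $5\varepsilon$ meets $Y$, so $Y$ is as large as we like when $\varepsilon$ is small.

Two consecutive points of $Y$ are either at distance $\sigma$ or lie on opposite sides of some point of $E$, each within $2\varepsilon$ of it. It follows that if $y,y'\in Y$ are consecutive and lie on the same side of $e\in E$, with $y$ the nearer to $e$, then
\begin{equation}\label{eq:ratio}
|y'-e|<\kappa|y-e|.
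\end{equation}
Indeed, either $|y'-y|=\sigma$ and $|y-e|\ge\varepsilon$, or $|y'-y|\le4\varepsilon$ and $|y-e|\ge g/2$.

Let $D=\conv(A\cup\{z\})$. In the case $(3,0)$, Lemma~\ref{lem:cross} shows that $\Int D$ contains an open segment of length $2r$ at height $c$, and this segment meets $Q$. In the other cases, $D$ has points on both sides of the line at height $c$. Hence, any point strictly between two points of $D$ on this line lies in $\Int D$. This settles the case $(1,3)$, as well as the case $(2,2)$ unless
\[A=\{p,q,(y,c),(y',c)\},\]
where $p,q\in F$, $p_2<q_2$ and $y,y'$ are consecutive in $Y$.

If $e_{pq}$ lies between $y$ and $y'$, then $q$ is interior to the triangle formed by the other three points of $A$. Otherwise, by~\eqref{eq:ratio}, we may apply a height-preserving affine map, and swap $y$ and $y'$ if necessary, so that the line $pq$ is the vertical axis and $0<y<y'<\kappa y$. Let $\ell$ be the line through $q$ and $(y,c)$ and let $\ell'$ be the line through $p$ and $(y',c)$. At the height $t$ of $z$, these lines have abscissae
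\[y\,\frac{t-q_2}{c-q_2}\qquad\text{and}\qquad y'\,\frac{t-p_2}{c-p_2},\]
and, by~\eqref{eq:kappa}, the first is larger. So $z$ is strictly to the left of $\ell$ or strictly to the right of $\ell'$. In the first case, the segment $qz$ reaches height $c$ to the left of $(y,c)$, so $(y,c)\in\Int D$. In the second, $pz$ reaches height $c$ to the right of $(y',c)$, so $(y',c)\in\Int D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
After an affine transformation, we may assume that $S$ consists of $m\ge1$ points $(s_j,c_j)\in(0,1)^2$ with $c_1<\dots<c_m$. Let $\gamma>0$ be less than half of each gap in the sequence $0,c_1,\dots,c_m,1$. We construct finite sets $Q_1,\dots,Q_m$ in turn, with
\[(s_j,c_j)\in Q_j\subset[0,1]\times(c_j-\gamma,c_j+\gamma).\]
Writing $F_j=Q_1\cup\dots\cup Q_j$, with $F_j=\emptyset$ for $j\le 0$, we ensure that $F_j\cup S$ is in general position and has distinct heights. Note that, with respect to $c=c_j$, all earlier layers are far below and all later layers are far above.

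To construct $Q_j$, apply Lemma~\ref{lem:row} with $F=F_{j-1}$, $c=c_j$ and $s=s_j$. Lift the resulting set $Y$ as in Lemma~\ref{lem:horton}, with $\tau$ so small that, by stability, the conclusion of Lemma~\ref{lem:row} holds for $\hat Y$ in place of $Q$. Then perturb the points of $\hat Y$ other than $(s_j,c_j)$ generically within the square, by so little that the conclusions of both lemmas persist. The result is $Q_j$.

The set $T=F_m$ contains $S$, is in general position and can be made arbitrarily large. Let $U\subseteq T$ have seven points and let $Q_j$ be the highest layer that it meets. By Lemma~\ref{lem:horton}, $\Int\conv U$ meets $T$ if $U\subseteq Q_j$, or if $U$ has four points in some layer and a point outside that layer. We may therefore assume that $U$ has at most three points in each layer. Then $n_0=|U\cap F_{j-2}|$ and $n_1=|U\cap Q_{j-1}|$ satisfy $n_0+n_1\ge4$ and $n_1\le3$. Hence, either $n_0\ge3$, or $n_0=2$ and $n_1\ge2$, or $n_0=1$ and $n_1=3$. In each case, the conclusion of Lemma~\ref{lem:row} for $Q_{j-1}$, with any $z\in U\cap Q_j$, gives a point of $T$ in $\Int\conv U$.

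This proves that $C_2\le7$. Equality holds because every sufficiently large planar set in general position has a $6$-hole~\cite{G08,N07}.
\end{proof}

\section{Higher dimensions}

Throughout this section, $d\ge2$ is fixed and $\mu$ denotes the uniform probability measure on $\Omega$ or on a power of $\Omega$.

\subsection{Equidistributed labels}

To lift a subset of the line to $\RR^d$, we need $d-1$ labels for each point, and these must be jointly well distributed. In~\cite{BCH}, it is enough to control products of cylinders. We need slightly more general sets.

\begin{defn}
A \emph{piece with root $w$} is a non-empty union of some of the four cylinders $[w00]$, $[w01]$, $[w10]$ and $[w11]$. A \emph{brick} is a subset of $\Omega^d$ which is a product of $d$ pieces.
\end{defn}

In particular, a product of $d$ cylinders is a brick. The proof of the next lemma follows the approach of Bukh and Chao~\cite{BC}, taking a random union of translates of a polynomial net of the kind introduced by Faure~\cite{F82}.

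\begin{lem}\label{lem:net}
There is an integer $K=O(d^2\log^2d)$ such that, for infinitely many positive integers $L$, there is a finite set $X\subset\Omega^d$ with the following properties:
\begin{enumerate}
\item Distinct points of $X$ differ in every coordinate and each coordinate of each point contains only finitely many ones.
\item Every brick $B$ with $2^{-L-1}\le\mu(B)\le2^{-L+1}$ satisfies $1\le|X\cap B|\le K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=\lceil\log_2d\rceil$ and $q=2^s$. Choose distinct $\alpha_1,\dots,\alpha_d\in\FF_q$ and identify the additive group of $\FF_q$ with $\FF_2^s$. For $f\in\FF_q[t]$, let $\phi_i(f)\in\Omega$ be the concatenation of the coefficients of $f$ when it is expanded in increasing powers of $t-\alpha_i$. Each $\phi_i$ is injective and $\FF_2$-linear. We will take $X$ to be the image of a finite set of polynomials under $\phi=(\phi_1,\dots,\phi_d)$, so the first property is automatic.

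Let $W_n$ be the space of polynomials of degree less than $n$. The first $sj$ digits of $\phi_i(f)$ record $f$ modulo $(t-\alpha_i)^j$. By the Chinese remainder theorem, the map which reads off the first $k_i$ digits of $\phi_i(f)$ for every $i$ is therefore injective on $W_n$ if $\sum_i\lfloor k_i/s\rfloor\ge n$. It maps $W_n$ onto $\FF_2^{k_1+\dots+k_d}$ if $\sum_i\lceil k_i/s\rceil\le n$.

Take any $n>4d$ and set $L=sn$, $V=W_{n-4d}$ and $W=W_{n+4d}$. Then $W/V$ has dimension $r=8ds$ over $\FF_2$. Let $B$ be a brick as in the statement, with roots $w_i$ of lengths $k_i$. Since $4^{-d}2^{-\sum k_i}\le\mu(B)\le2^{-\sum k_i}$, we have $L-1-2d\le\sum_ik_i\le L+1$, so
\[\sum_i\lfloor k_i/s\rfloor\ge n-4d\qquad\text{and}\qquad\sum_i\lceil(k_i+2)/s\rceil\le n+4d.\]
By the first inequality, the affine subspace $E=\{f\in W\mid\phi_i(f)\in[w_i]\text{ for all }i\}$ maps injectively to $W/V$. By the second, its subset $\{f\in W\mid\phi(f)\in B\}$ has exactly $\mu(B)q^{n+4d}$ elements. The image $B^*$ of this subset in $W/V$ thus satisfies $q^{4d}/2\le|B^*|\le2q^{4d}$. Moreover, if $X$ is the image under $\phi$ of the union of a set $\mathcal H\subseteq W/V$ of cosets, then $|X\cap B|=|\mathcal H\cap B^*|$.

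The set $B^*$ is determined by three things: the image of $E$ in $W/V$, the affine map from this image to $\FF_2^{2d}$ which gives the two digits following each root, and a choice of $d$ subsets of $\FF_2^2$. Hence, whatever the value of $n$, the number of different sets $B^*$ is at most
\[2^{r(r+1)}\cdot2^{2d(r+1)}\cdot16^d\le2^{2r^2}.\]
Let $\nu=4r^2$ and $K=4\nu$. If $q^{4d}\le\nu$, we may take $\mathcal H=W/V$. Otherwise, put each coset in $\mathcal H$ independently with probability $\nu/q^{4d}$. Then $|\mathcal H\cap B^*|$ is binomial with mean between $\nu/2$ and $2\nu$. It is zero with probability at most $e^{-\nu/2}$ and, by Chernoff's bound, exceeds $4\nu$ with probability at most $e^{2\nu}2^{-4\nu}\le e^{-\nu/2}$. As $2^{2r^2}\cdot2e^{-2r^2}<1$, some $\mathcal H$ works for every $B$.
\end{proof}

\subsection{Good sets}

We will raise the dimension one step at a time, using up one label at each step. The induction hypothesis must therefore provide interior points whose remaining labels lie in a prescribed set. Let $\theta=0.79$ and $\beta=2^\theta$. Since $1.729<\beta<1.7295$ and $(2/3)^\theta<0.726$, we have
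\begin{equation}\label{eq:beta}
\beta\ge1+(2/3)^\theta\qquad\text{and}\qquad2\beta<3.459.
\end{equation}

\begin{defn}
For $1\le k\le d$, a \emph{$k$-system} is a finite set $P\subset[0,1]^k$ together with injective maps $\lambda_{k+1},\dots,\lambda_d:P\to\Omega$. We say that $x\in P$ has \emph{labels in} $A\subseteq\Omega^{d-k}$ if $(\lambda_{k+1}(x),\dots,\lambda_d(x))\in A$. The system is \emph{$(\delta,M)$-dense} if, for any words $w_{k+1},\dots,w_d$ of length $M$, the points with labels in $\prod_i[w_i]$ form a $\delta$-dense set in $\RR^k$.
\end{defn}

\begin{defn}
A \emph{$k$-window} is a pair of sets $A=\prod_{i>k}A_i$ and $R=\prod_{i>k}R_i$ in $\Omega^{d-k}$ such that each $A_i$ is a cylinder, $A_i$ and $R_i$ are pieces with a common root and the \emph{ratio} $\rho=\mu(R)/\mu(A)$ lies in $[1/2,2]$.

A $k$-system $P$ is \emph{$N$-good} if, for every $k$-window $(A,R)$ and every set $U\subseteq P$ of at least $N\rho^{-\theta}$ points with labels in $A$, there is a point of $P\cap\Int\conv U$ with labels in $R$.
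\end{defn}

When $k=d$, there are no labels and there is a single window, of ratio $1$. An $N$-good $d$-system is then just an $\lceil N\rceil$-hole-free set. We will always have $N\ge4$, and we will often use that $\rho^{-\theta}\ge1/2$.

Only finitely many digits of the labels matter. To be precise, say that $M$ \emph{resolves} a $k$-system if, for each $i$, the labels $\lambda_i(x)$ are distinguished by their first $M-1$ digits. If $(A,R)$ is a window and two points of such a system have labels in $A$, then all of the roots have length at most $M-2$. So $A$ and $R$ are unions of products of cylinders of length $M$. In particular, goodness is unaffected if the labels are changed beyond their first $M$ digits.

\begin{lem}\label{lem:base}
Let $N_1=4K+2$. For all $\delta>0$ and $M$, there is a $(\delta,M)$-dense, $N_1$-good $1$-system.
\end{lem}

\begin{proof}
Take $X$ from Lemma~\ref{lem:net}, with $L$ large. For each $(\xi_1,\dots,\xi_d)\in X$, take the point of $[0,1)$ with binary expansion $\xi_1$ and give it the labels $\xi_2,\dots,\xi_d$. The resulting system is $(\delta,M)$-dense when $L$ is large, since any product of cylinders of measure at least $2^{-L}$ contains a brick of measure $2^{-L}$ and so meets $X$.

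Let $(A,R)$ be a $1$-window with $\mu(A)=2^{-a}$ and let $U$ be a set of at least $N_1\rho^{-\theta}\ge2K+1$ points with labels in $A$. If $a\ge L$, then $\Omega\times A$ lies in a brick of measure $2^{-L}$, which gives the contradiction $|U|\le K$. So $a<L$. For each word $v$ of length $L-a$, the bricks $[v]\times A$ and $[v]\times R$ have measures $2^{-L}$ and $\rho2^{-L}$. Thus, every half-open dyadic interval of length $2^{a-L}$ in $[0,1)$ contains at most $K$ points of $U$ and at least one point with labels in $R$. It follows that $U$ meets three of these intervals, and the middle one contains the required point.
\end{proof}

The next lemma is where we gain over~\cite{BCH}. Asking for one more digit of the interior point halves the ratio of the window. When the ratio is small, we instead discard part of $U$, which keeps the ratio fixed or even increases it.

\begin{lem}\label{lem:step}
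Let $2\le k\le d$ and let $P$ be an $N$-good $(k-1)$-system. Lift $P$ using the labelling $\lambda_k$ and regard $\hat P$ as a $k$-system with the labels $\lambda_{k+1},\dots,\lambda_d$. Then, for all sufficiently small $\tau$, the following hold:
\begin{enumerate}
\item If $(A,R)$ is a $k$-window, $U\subseteq P$ is a set of at least $\beta N\rho^{-\theta}$ points whose lifts have labels in $A$ and $z$ is far, then $\Int\conv(\hat U\cup\{z\})$ contains a point of $\hat P$ with labels in $R$.
\item $\hat P$ is $2\beta N$-good.
\end{enumerate}
\end{lem}

\begin{proof}
Subscripts and stems refer to $\lambda_k$. We prove the first part under the weaker assumption that $z$ is remote from the stem $w$ of $U$, on side $b$ say. By~\eqref{eq:beta},
\[|U_{wb}|+|U_{w\bar b}|=|U|\ge N\rho^{-\theta}+N(3\rho/2)^{-\theta}.\]
Define $U'$, $A_k$ and $R_k$ by the first row of the following table which applies.
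\[
\begin{array}{c|l|c|c|c|c}
 & \text{condition} & U' & A_k & R_k & \rho'\\ \hline
\text{I} & \rho\ge1 & U & [w] & [wb] & \rho/2\\
\text{II} & |U_{wb}|\ge N\rho^{-\theta} & U_{wb} & [wb] & [wb] & \rho\\
\text{III} & U_{w\bar b\bar b}=\emptyset & U_{w\bar b} & [w\bar bb] & [wb] & 2\rho\\
\text{IV} & \text{otherwise} & U_{w\bar b} & [w\bar b] & [wb]\cup[w\bar bb] & 3\rho/2
\end{array}
\]
In each case, $A_k$ and $R_k$ are pieces with root $w$ and $\rho'=\rho\,\mu(R_k)/\mu(A_k)$ lies in $[1/2,2]$. So $(A_k\times A,R_k\times R)$ is a $(k-1)$-window of ratio $\rho'$, and the points of $U'$ have labels in $A_k\times A$. We also have $|U'|\ge N(\rho')^{-\theta}$. In case I, this is because $\beta=2^\theta$. In case II, it is the condition itself. In cases III and IV, the failure of that condition gives $|U_{w\bar b}|\ge N(3\rho/2)^{-\theta}$.

Since $P$ is $N$-good, there is $y\in P\cap\Int\conv U'$ with labels in $R_k\times R$. If $y\in P_{wb}$, apply Lemma~\ref{lem:lift} to $U'$, the word $w$ and any $u\in U_{w\bar b}$. Otherwise, we are in case IV and $y\in P_{w\bar bb}$. Here we apply Lemma~\ref{lem:lift} to $U'$, the word $w\bar b$ and any $u\in U_{w\bar b\bar b}$. Either way, $\hat y\in\Int\conv(\hat U\cup\{z\})$, as required.

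For the second part, suppose that $|U|\ge2\beta N\rho^{-\theta}$ and let $v$ be the stem of $U$. Choose $b$ with $|U_{v\bar b}|\ge|U|/2$ and let $z$ be the lift of a point of $U_{vb}$. Then $z$ is remote from the stem of $U_{v\bar b}$, so we may apply what we have just proved to $U_{v\bar b}$ and $z$.
\end{proof}

\subsection{The construction}

We now stack the lifted systems. For $2\le k\le d$, define $N_k=2\beta N_{k-1}+2k$.

\begin{thm}\label{thm:systems}
For all $1\le k\le d$, $\delta>0$ and $M$, there is a $(\delta,M)$-dense, $N_k$-good $k$-system.
\end{thm}

\begin{proof}
We use induction on $k$, the case $k=1$ being Lemma~\ref{lem:base}. For $k\ge2$, choose $m\ge1$ with $1/(m+1)<\delta/2$ and set $c_j=j/(m+1)$ and $\gamma=1/(3(m+1))$. We construct $k$-systems $Q_1,\dots,Q_m$ in turn. The heights in $Q_j$ will lie in $(c_j-\gamma,c_j+\gamma)$, and $F_j=Q_1\cup\dots\cup Q_j$ will be a $k$-system in general position. As before, $F_j=\emptyset$ for $j\le0$.

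Given $F_{j-1}$, let $r_j$ be the radius obtained from Lemma~\ref{lem:cross} with $F=F_{j-1}$ and $c=c_j$, decreased if necessary so that $r_j\le\delta/2$. Choose $M_j\ge M$ which resolves $F_{j-1}$. By induction, there is an $(r_j/2,M_j)$-dense, $N_{k-1}$-good $(k-1)$-system $P$. By changing its labels sufficiently far along, we may assume that none of them occurs in $F_{j-1}$. Lift $P$ at height $c_j$ with $\tau$ small, and perturb $\hat P$ slightly within the cube so that its union with $F_{j-1}$ is in general position. Call the result $Q_j$. If $\tau$ and the perturbation are small enough, then, using stability for (b), we have:
\begin{enumerate}
\item[(a)] Every open ball of radius $r_j$ with centre in $[0,1]^{k-1}\times\{c_j\}$ contains a point of $Q_j$ with labels in any prescribed product of cylinders of length $M_j$.
\item[(b)] Both conclusions of Lemma~\ref{lem:step} hold for $Q_j$, with $N=N_{k-1}$ and $c=c_j$.
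\end{enumerate}

By (a), $F_m$ is $(\delta,M)$-dense. To see that it is $N_k$-good, let $(A,R)$ be a $k$-window and let $U\subseteq F_m$ be a set of at least $N_k\rho^{-\theta}$ points with labels in $A$. Let $Q_j$ be the highest layer that $U$ meets. If $U\subseteq Q_j$, we are done by (b), so assume that $U$ meets at least two layers.

Suppose first that $U$ has $k+1$ points in $F_{j-2}$. These points and any point of $U\cap Q_j$ have in their convex hull an open ball of radius $r_{j-1}$ centred at height $c_{j-1}$. Since $M_{j-1}$ resolves $F_{j-2}$, the set $R$ contains a product of cylinders of length $M_{j-1}$. By (a), the ball therefore contains a point of $Q_{j-1}$ with labels in $R$.

Otherwise,
\[|U\cap(Q_{j-1}\cup Q_j)|\ge N_k\rho^{-\theta}-k\ge2\beta N_{k-1}\rho^{-\theta},\]
so one of these two layers contains at least $\beta N_{k-1}\rho^{-\theta}$ points of $U$. Any point of $U$ in another layer is far from this one, so (b) gives a point of $F_m\cap\Int\conv U$ with labels in $R$.
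\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Theorem~\ref{thm:systems} with $k=d$ gives a $\delta$-dense set which is $\lceil N_d\rceil$-hole-free. By~\eqref{eq:beta},
\[N_d=(2\beta)^{d-1}\Big(N_1+\sum_{k=2}^d2k(2\beta)^{1-k}\Big)=O(3.459^d\,d^2\log^2d)=O(3.46^d).\qedhere\]
\end{proof}

\subsection{Holes in dense sets}

It remains to prove Theorem~\ref{thm:lower}. The hole that we find consists of Gabriel neighbours~\cite{GS69} of a suitable point $\xi$, that is, of points $y\in T$ such that the ball with diameter $\xi y$ contains no other point of $T$. The number $2^d$ is familiar as the mean degree in the Gabriel graph of a random set (see~\cite{D88}). Dilating the Voronoi cells shows that essentially the same mean arises for every dense set.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$ be finite and $\delta$-dense. For $y\in T$, let $V_y$ be the set of points of $[0,1]^d$ which are strictly closer to $y$ than to any other point of $T$, and let
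\[D_y=\{2x-y\mid x\in V_y\}.\]
The volumes of the sets $V_y$ sum to $1$, so those of the sets $D_y$ sum to $2^d$. Each $x\in V_y$ is within $\delta$ of $y$, so every $D_y$ lies in $[-\delta,1+\delta]^d$. This cube has volume
\[(1+2\delta)^d\le e^{2^{-d}}<\frac{2^d}{2^d-1}.\]
Hence, there are a point $\xi$ and a set $U\subseteq T$ of size $2^d$ such that $\xi\in D_y$ for all $y\in U$.

Let $z\in T$ and $y\in U\setminus\{z\}$. The point $x=(\xi+y)/2$ lies in $V_y$, so
\[\langle z-\xi,\,z-y\rangle=\|x-z\|^2-\|x-y\|^2>0.\]
The linear function $\langle z-\xi,\cdot\,\rangle$ is thus strictly larger at $z$ than at each point of $U\setminus\{z\}$, and so $z\notin\conv(U\setminus\{z\})$. For $z\in U$, this says that $U$ is the vertex set of its convex hull. For $z\in T\setminus U$, it says that this convex hull contains no further point of $T$. So $U$ is a hole.
\end{proof}

\section{Concluding remarks}

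We have not determined the base of the exponential in Theorem~\ref{thm:main}. The proof of Theorem~\ref{thm:lower} does not use general position and produces a polytope whose only points of $T$ are its vertices. In that form, it is sharp. Indeed, among any $2^d+1$ points of a lattice, there are two whose midpoint is a lattice point, as in Doignon's theorem~\cite{D73}. To raise the base above $2$, one would therefore have to use general position in an essential way. Our lower bound also relies on the freedom to choose $S$ dense, so it says nothing about $h(d)$, which Bukh, Chao and Holzman~\cite{BCH} suspect to be exponential. That suspicion would be confirmed if the equality $C_d=h(d)+1$, which Theorem~\ref{thm:plane} establishes for $d=2$, held in every dimension.

Conlon and Lim~\cite{CL} also prove that $[n]^d$ has arbitrarily small perturbations which are $d^{O(d^3)}$-hole-free. They deduce that there are $n$-point sets with the same bound on their holes whose spread, the ratio of the largest distance to the smallest, is $O_d(n^{1/d})$. Our layers have very different densities, so we do not improve either of these upper bounds. However, Theorem~\ref{thm:lower} shows that all sufficiently large sets of such small spread have $2^d$-holes. To see this, let $\delta$ be as in that theorem and fix an integer $J>\sqrt d/\delta$. If an $n$-point set has no $2^d$-hole, then, whenever a cube is cut into $J^d$ equal subcubes, one of them misses the set. Start from a cube containing the set and subdivide repeatedly until the cubes have diameter below the minimum distance. This gives $n\le(J^d-1)^j$ with $J^j=O_d(n^{1/d})$, which is false for large $n$. It would be interesting to know whether an exponential upper bound also holds for sets of small spread.

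\end{document}
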